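\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\hHF}{\widehat{\mathit{HF}}}
\newcommand{\hHFL}{\widehat{\mathit{HFL}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}

\title{Tight open books with page a four-punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which open books with page a four-punctured sphere support tight contact structures. A monodromy is tight exactly when its fractional Dehn twist coefficients are all at least $2$, or when it is right-veering and becomes tight after capping off any one boundary component. This extends Park's classification from reducible monodromies to all monodromies. The first part of the paper reduces overtwistedness to a single movie presentation. The second part proves tightness, using the link Floer homology of closed $3$-braids.
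\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An open book decomposition determines a contact structure, and one would like to read off from the monodromy whether that structure is tight. We call the monodromy itself \emph{tight} or \emph{overtwisted} accordingly. Tight monodromies are right-veering \cite{HKM07}. The converse holds when the page is a disk, an annulus, a pair of pants or a once-punctured torus \cite{HKM09,Bal07}. It fails for the four-punctured sphere $\Sigma_{0,4}$ \cite{Lek11,IK14b}, which is the subject of this paper.

On $\Sigma_{0,4}$ all fractional Dehn twist coefficients (FDTCs) are integers, and a right-veering monodromy with a vanishing FDTC is a product of positive Dehn twists. Large FDTCs are handled by the following result \cite{IK15}.

\begin{theorem}[Ito--Kawamuro]\label{thm:IK}
A monodromy of a planar surface whose FDTCs all exceed $1$ is tight.
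\end{theorem}

What remains is the case of minimum FDTC $1$. Let $B_1,\dots,B_4$ be the boundary components of $\Sigma_{0,4}$, and let $a_i$ be a curve parallel to $B_i$. The reducible monodromies were classified in \cite{Par26}.

\begin{theorem}[Park]\label{thm:Park}
Let $\gamma$ be an essential curve and $n=\min n_i$. Then $\tau_{a_1}^{n_1}\tau_{a_2}^{n_2}\tau_{a_3}^{n_3}\tau_{a_4}^{n_4}\tau_\gamma^{k}$ is tight if and only if $n\ge2$ or $n\ge\max\{-k,0\}$.
\end{theorem}

Park also constructs two families of overtwisted pseudo-Anosov monodromies, described by continued fractions, and asks which of the others are overtwisted. In the opposite direction, Lekili \cite{Lek11} and Park give families with positive factorizations, and Park lists further examples whose contact invariant was found by computer to be non-zero.

We give the complete classification. Capping off $B_j$ with a disk turns a monodromy $f$ into a mapping class of a pair of pants, which is uniquely a product of powers of the three boundary twists. For $i\ne j$, let $\kappa_{ij}(f)$ be the exponent of the twist at $B_i$. The capped-off monodromy is tight exactly when its three exponents are non-negative.

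\begin{theorem}\label{thm:main}
A monodromy $f\in\mathrm{Mod}(\Sigma_{0,4},\partial\Sigma_{0,4})$ is tight if and only if
\begin{enumerate}[label={\normalfont(\roman*)}]
\item every FDTC of $f$ is at least $2$, or
\item $f$ is right-veering and $\kappa_{ij}(f)\ge0$ for all $i\ne j$.
\end{enumerate}
\end{theorem}

For reducible $f$ this is Theorem \ref{thm:Park}. For pseudo-Anosov $f$ it can be stated as follows. Let $b$ and $c$ be essential curves meeting minimally in two points. Up to conjugacy,
\begin{equation}\label{eq:word}
f=\tau_{a_1}^{n_1}\tau_{a_2}^{n_2}\tau_{a_3}^{n_3}\tau_{a_4}^{n_4}\,\tau_b^{p_1}\tau_c^{q_1}\cdots\tau_b^{p_k}\tau_c^{q_k},\qquad p_i,q_i\ne0 .
\end{equation}

\begin{corollary}\label{cor:word}
Let $f$ in \eqref{eq:word} be pseudo-Anosov. Put $n=\min n_i$ and $\omega=n+\frac12\sum(\sgn p_i+\sgn q_i)$. Then $f$ is tight if and only if $\omega\ge2$, or
\[\omega=1\quad\text{and}\quad n\ge\max\Big\{0,\,-\sum p_i,\,-\sum q_i\Big\}.\]
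\end{corollary}

For example, $\tau_b\tau_c^2\tau_b\tau_c^{-3}$ is right-veering and overtwisted. On the other hand $\tau_b\tau_c^{-2}\tau_b\tau_c\tau_b^{-2}\tau_c$ is tight, although it lies in the commutator subgroup and so has no positive factorization.

The paper has two parts. Part 1 treats overtwistedness. We show that one small family is overtwisted by a movie presentation, in the manner of Ito--Kawamuro \cite{IK14a,IK14b} and Park. Every other overtwisted monodromy of minimum FDTC $1$ is carried into this family by multiplication with a tight monodromy. This requires a large supply of tight monodromies, which Part 2 provides.

\begin{theorem}\label{thm:tight}
Suppose that $f$ has minimum FDTC $1$ and that all $\kappa_{ij}(f)\ge0$. Then $f$ is tight. If moreover $\kappa_{ij}(f)>0$ for some $i\neq j$ such that the FDTC at $B_i$ is $1$, then the Heegaard Floer contact invariant of $f$ with $\Z/2$ coefficients is non-zero.
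\end{theorem}

The numbers $\kappa_{ij}$ were used by Lekili \cite{Lek11} to obstruct positive factorizations and, through Baldwin's capping-off map \cite{Bal13}, to show that contact invariants vanish. The converse direction in Theorem \ref{thm:tight} rests on Baldwin's classification of quasi-alternating $3$-braids \cite{Bal08}. In one degenerate case the contact invariant mod $2$ is killed by a triple linking number, through an obstruction of Gorsky--Lidman--Liu--Moore \cite{GLLM}. We deal with that case by changing the coefficient field.

\subsection*{Conventions}
Mapping classes are composed from right to left, and $\tau_\gamma$ is the right-handed twist. The open book of $f$ is $Y(f)$, with mapping torus glued by $(x,2\pi)\sim(f(x),0)$. Its contact invariant \cite{OS05} is $c^+(f)\in\HF^+(-Y(f))$, defined up to sign; it vanishes if $f$ is overtwisted. The right-handed trefoil has signature $-2$.

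\part{Overtwisted monodromies}

\section{Slopes, twisting, and the mapping class group}\label{sec:mcg}

Realize $\Sigma=\Sigma_{0,4}$ by removing small disks about the points of $\Z^2$ from $\R^2$ and dividing by the maps $v\mapsto\pm v+2m$, $m\in\Z^2$. Let $B_1,B_2,B_3,B_4$ come from $(0,0),(1,0),(0,1),(1,1)$ respectively. Essential curves are images of lines of rational slope. They fall into three \emph{types}, according to how they partition the boundary components. Let $b$ be horizontal, let $c$ be vertical, and let $d$ be the curve of the third type for which the lantern relation reads
\[\tau_b\tau_c\tau_d=\delta,\qquad \delta:=\tau_{a_1}\tau_{a_2}\tau_{a_3}\tau_{a_4}.\]

The group $\mathrm{Mod}(\Sigma,\partial\Sigma)$ is the product of the central $\Z^4$ generated by the $\tau_{a_i}$ and the free group $F_2=\langle\tau_b,\tau_c\rangle$; see \cite{Lek11}. The subgroup $H=\langle\delta\rangle\times F_2$ is generated by the twists about essential curves. Every monodromy is uniquely of the form
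\begin{equation}\label{eq:decomp}
f=\tau_{a_1}^{m_1}\tau_{a_2}^{m_2}\tau_{a_3}^{m_3}\tau_{a_4}^{m_4}\,h,\qquad h\in H,\quad\min m_i=0 .
\end{equation}
We use three invariants of $h$.

The first is the abelianization $\ell=(\ell_b,\ell_c,\ell_d)\colon H\to\Z^3$, which counts the twists of each type. Thus $\ell(\delta)=(1,1,1)$. Inequalities between vectors are meant coordinatewise. Capping off $B_j$ makes the curves of one type $x$ parallel to $B_i$, and then $\kappa_{ij}(f)=m_i+\ell_x(h)$. For fixed $i$, each type arises from exactly one $j$. Hence
\begin{equation}\label{eq:kappa}
\kappa_{ij}(f)\ge0\text{ for all }i\neq j\iff\ell(h)\ge0 .
\end{equation}

The second is defined on the commutator subgroup $H'=\ker\ell=[F_2,F_2]$. It is the homomorphism $\mu\colon H'\to\Z$ which is invariant under conjugation by $H$ and has $\mu([\tau_b,\tau_c])=1$. It measures the signed area enclosed by a word in $\tau_b,\tau_c$, regarded as a lattice loop.

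The third is dynamical. Call an oriented arc \emph{straight} if, outside a collar of $\partial\Sigma$, it follows the image of a primitive lattice segment. It may spiral inside the collar. A straight arc with given initial point has an \emph{angle} $\theta\in\R$, namely the argument of its direction, lifted to $\R$ by following the initial spiral. A full turn to the left about the boundary adds $\pi$. We put $t=-\theta/\pi$, so that $t\in\R$ is a coordinate on the universal cover of the circle of slopes which increases to the right.

The group $H$ acts on this line by increasing homeomorphisms, in the same way at all four boundary components. The element $\delta$ acts by $t\mapsto t+1$. A twist $\tau_\gamma$ acts by the lifted shear which fixes the points over the slope of $\gamma$ and moves all other points to the right. On the circle of slopes, $F_2$ acts as the level two congruence subgroup of $\mathrm{PSL}(2,\Z)$. This lattice has no elliptic elements, so the translation number $\omega(h)$ is an integer. The FDTC of $f$ at $B_i$ is $m_i+\omega(h)$. In particular, $\omega(h)$ is the minimum FDTC.

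Define open sets
\[J_+(h)=\{t: h(t)>t+1\},\qquad J_-(h)=\{t: h(t)<t+1\}.\]
They are invariant under integer translations, so we also regard them as sets of slopes. If $\omega(h)=1$, then either $h$ is pseudo-Anosov and both sets are non-empty, or $h=\delta\tau_\gamma^k$ for some $\gamma$ and $k$. In the latter case $J_+(h)\ne\emptyset$ exactly when $k>0$, and $J_-(h)\neq\emptyset$ exactly when $k<0$. Since $\ell(\delta\tau_\gamma^k)\neq0$, every $g\in H'$ with $\omega(g)=1$ is pseudo-Anosov.

\begin{lemma}\label{lem:lower}
Suppose $\omega(h)=1$ and $J_+(h)\ne\emptyset$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item If the slope of $\gamma$ lies in $J_+(h)$ and $k\ge0$, then $\omega(h\tau_\gamma^{-k})=1$, and the slope of $\gamma$ lies in $J_+(h\tau_\gamma^{-k})$.
\item If $\ell(h)\ge0$ and $\ell(h)\ne0$, then for every $m\in\Z$ we can write $h=g\,\tau_{\gamma_1}\cdots\tau_{\gamma_r}$, where $g\in H'$, $\omega(g)=1$, $\mu(g)=m$, and the slope of $\gamma_1$ lies in $J_+(g)$.
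\end{enumerate}
\end{lemma}

\begin{proof}
If $t$ lies over the slope of $\gamma$, then $h\tau_\gamma^{-k}(t)=h(t)>t+1$, so the translation number is at least $1$. It is at most $1$ because $h\tau_\gamma^{-k}\le h$ pointwise. This proves (a).

The slopes of each type are dense. By (a) we may therefore remove twists from $h$ until $\ell(h)$ is a unit vector, which by symmetry we take to be $(1,0,0)$. For $u\in F_2$ and $\gamma=u(b)$ we have
\[\mu(h\tau_\gamma^{-1})=\mu(h\tau_b^{-1})+\mu([\tau_b,u]),\]
and the last term is the exponent sum of $\tau_c$ in $u$. Choose $u$ to make the total equal to $m$. Replacing $u$ by another element of $H'u$ does not change the total. A non-trivial normal subgroup of a lattice has dense orbits on the circle, so we can also arrange that the slope of $\gamma$ lies in $J_+(h)$. Now apply (a) once more.
\end{proof}

\begin{lemma}\label{lem:divide}
Let $h_1,h_2\in H$ satisfy $J_-(h_1)\ne\emptyset$ and $J_+(h_2)\ne\emptyset$. Then $uh_2u^{-1}=h_1g$ for some $u,g\in H$ with $\omega(g)\ge1$.
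\end{lemma}

\begin{proof}
Choose $t_1,t_2$ and a small $\varepsilon>0$ with
\[h_1(t_1)<t_1+1-\varepsilon,\qquad h_2(t_2)>t_2+1+\varepsilon .\]
Put $I=(t_1-\varepsilon,t_1)$ and $K=[t_2+\varepsilon,t_2+1]$. We claim that $u(K)\subset I+1$ for some $u\in H$. Take a curve $\gamma$ with slope in $I$. Since $K$ has length less than $1$ and orbits are dense, some element of $H$ moves $K$ off all the points over this slope. A high power of $\tau_\gamma$ then squeezes the image close to one of these points, and a power of $\delta$ translates it into $I+1$.

Let $t=u(t_2)$. Then $t+1\in u(K)$, so $t\in I$, and
\[uh_2u^{-1}(t)>u(t_2+\varepsilon)+1>t_1-\varepsilon+2>h_1(t_1)+1>h_1(t+1).\]
Hence $g=h_1^{-1}uh_2u^{-1}$ satisfies $g(t)>t+1$.
\end{proof}

These factorizations are useful because of the following theorem. By \cite{BEV12,Bal12}, $Y(fg)$ is obtained from the contact connected sum $Y(f)\#Y(g)$ by Legendrian surgery. Connected sum and Legendrian surgery preserve tightness \cite{Col97,Wan15}.

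\begin{theorem}[Baker--Etnyre--Van Horn-Morris, Baldwin, Colin, Wand]\label{thm:monoid}
A product of tight monodromies is tight.
\end{theorem}

\section{Overtwistedness}

We first isolate what we need from the theory of open book foliations. Consider a system $\mathcal B$ of disjoint, oriented, properly embedded arcs in $\Sigma$, up to isotopy fixing $\partial\Sigma$. We allow two moves, both of which keep the initial points fixed.
\begin{itemize}
\item A \emph{right move} replaces an arc $\alpha$ by an arc which has the same initial point, leaves it to the right of $\alpha$, and is otherwise disjoint from $\mathcal B$.
\item A \emph{band move} surgers two arcs along a band which joins their left sides and is otherwise disjoint from $\mathcal B$. The two arcs exchange their terminal portions.
\end{itemize}

\begin{lemma}\label{lem:movie}
Let $\mathcal B$ consist of arcs $\eta,\xi_1,\dots,\xi_n$, labelled by their initial points. Suppose that $\mathcal B$ can be turned into $f^{-1}(\mathcal B)$ by a non-zero number of right moves together with exactly one band move between $\eta$ and each $\xi_i$. Then $f$ is overtwisted.
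\end{lemma}

\begin{proof}
Only finitely many terminal points occur during the process. At each stage, attach a short hair (an arc with one free end) to each of these points that is not in use. To perform a right move, grow the hair at the new terminal point backwards along the new arc, and join it by a saddle to the right side of the old arc. Then retract the hair which is left at the old terminal point.

Draw the successive pictures on successive pages. They form a movie presentation \cite{IK14a,IK14b} of an embedded oriented surface $F\subset Y(f)$, bounded by the closed braid traced out by the tips of the hairs. The initial points are the negative elliptic points of the open book foliation. Right moves give positive hyperbolic points and band moves give negative ones; compare \cite[Section 3]{Par26}. So $e_-=n+1$ and $h_-=n$, and $F$ is connected with non-empty boundary. The formulas
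\[\mathit{sl}(\partial F)=-(e_+-e_-)+(h_+-h_-),\qquad\chi(F)=(e_++e_-)-(h_++h_-)\]
of \cite{IK14a} give $\mathit{sl}(\partial F)+\chi(F)=2(e_--h_-)=2$. This violates the inequality $\mathit{sl}\le-\chi$, which holds in every tight contact manifold \cite{Eli92}.
\end{proof}

Let $\gamma_j$ be the essential curve with direction $(j,1)$. The curves $b,\gamma_1,\gamma_2$ have three different types. The right-veering monodromies in the next proposition with $r,s\ge0$ belong to the first of Park's two families. We give a self-contained proof, with a somewhat different movie.

\begin{proposition}\label{prop:base}
For $n\ge1$ and all integers $n_3,n_4,r,s$, the monodromy
\[\tau_{a_1}\tau_{a_2}^{n}\tau_{a_3}^{n_3}\tau_{a_4}^{n_4}\,\tau_b^{-2}\tau_{\gamma_2}^{s}\tau_{\gamma_1}^{r}\]
is overtwisted.
\end{proposition}

\begin{proof}
Let $f_0$ be this monodromy with $r=s=0$. Say that a straight arc starting on $B_1$ or $B_2$ is in \emph{position} $j$ if it has direction $(j,1)$. Let $\theta_j\in(0,\pi)$ be the argument of $(j,1)$; it decreases with $j$. In the strip $\R\times[0,1]$, arcs from $B_1$ start at the even points of the lower edge and arcs from $B_2$ start at the odd points. So an arc from $B_1$ in position $j$ and an arc from $B_2$ in position $k$ are disjoint outside the collar when $|j-k|\le1$. Two arcs from the same boundary component are disjoint outside the collar when $|j-k|\le2$.

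Let $\mathcal B$ consist of parallel arcs $\xi_1,\dots,\xi_n$ from $B_1$ with angle $\theta_{-1}$, numbered from left to right, and an arc $\eta$ from $B_2$ with angle $\theta_0$. All of them end on $B_4$. The map $\tau_b^2$ increases positions by $4$. Hence in $f_0^{-1}(\mathcal B)$ the arcs $\xi_i$ have angle $\theta_3+\pi$, and $\eta$ has angle $\theta_4+n\pi$.

\emph{Stage 1.} Let $T$ be the triangle with vertices $(0,0)$, $(-1,1)$, $(-1,-1)$. Its interior embeds in $\Sigma$, once the disks about lattice points are removed. Its two sides at $(0,0)$ are in positions $-1$ and $1$. Each half of its vertical side is a lift of $\eta$, starting at $(-1,0)$. The triangle lies to the left of $\xi_1$, which runs from $(0,0)$ to $(-1,1)$, and to the left of the lift of $\eta$ running from $(-1,0)$ down to $(-1,-1)$. Perform a band move in $T$ between these two sides.

The new $\xi_1$ runs from $(0,0)$ to $(-1,-1)$. It has turned left through $\pi/2$, so its angle is $\theta_1+\pi$. The new $\eta$ starts downwards from $(-1,0)$, turns left through $\pi$, and runs up to $(-1,1)$. It is again in position $0$, with angle $\theta_0+\pi$. After straightening, the part of $T$ outside the collar is again free of arcs, and it is now adjacent to $\xi_2$. Repeat the move with $\xi_2,\dots,\xi_n$ in turn. At the end every $\xi_i$ has angle $\theta_1+\pi$ and $\eta$ has angle $\theta_0+n\pi$. All arcs still end on $B_4$, and we need not know how they spiral there.

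\emph{Stage 2.} Now use right moves to pass through the following states.
\[
\begin{array}{l|ccccccc}
\text{position of the }\xi_i&1&1&2&2&2&3&3\\
\text{position of }\eta&0&1&1&2&3&3&4\\ \hline
\text{the }\xi_i\text{ end on}&B_4&B_4&B_3&B_3&B_3&B_4&B_4\\
\eta\text{ ends on}&B_4&B_3&B_3&B_4&B_3&B_3&B_4
\end{array}
\]
Whenever the $\xi_i$ advance, we move $\xi_n$ first and $\xi_1$ last. An arc $\xi_i$ in position $j$ is given the angle $\theta_j+\pi$, and $\eta$ in position $k$ is given the angle $\theta_k+n\pi$. With these choices each new arc lies to the right of the old one, and the arcs are disjoint near $B_1$ and $B_2$. They are disjoint outside the collar by the first paragraph. Arcs ending on $B_3$ are drawn without spiralling there, so they are disjoint near $B_3$. In the fourth state $\eta$ is the only arc near $B_4$, and in the fifth state no arc is near $B_4$. In the last two steps we may therefore take the new arcs to be exactly those of $f_0^{-1}(\mathcal B)$. This turns $\mathcal B$ into $f_0^{-1}(\mathcal B)$.

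The system in the second state is disjoint from $\gamma_1$, and the system in the fourth state is disjoint from $\gamma_2$. Apply $\tau_{\gamma_2}^{-s}$ to everything after the fourth state, and then apply $\tau_{\gamma_1}^{-r}$ to everything after the second state. The result is a sequence of moves from $\mathcal B$ to $(f_0\tau_{\gamma_2}^s\tau_{\gamma_1}^r)^{-1}(\mathcal B)$, and Lemma \ref{lem:movie} applies.
\end{proof}

We can now deduce the general case, using Theorem \ref{thm:tight} from Part 2.

\begin{theorem}\label{thm:OT}
If $f$ has minimum FDTC $1$ and some $\kappa_{ij}(f)$ is negative, then $f$ is overtwisted.
\end{theorem}

\begin{proof}
Write $f$ as in \eqref{eq:decomp}. After conjugating by a diffeomorphism which permutes the boundary components, we may assume $m_1=0$ and, by \eqref{eq:kappa}, $\ell_b(h)\le-1$. In particular $h$ is not of the form $\delta\tau_\gamma^k$ with $k\ge0$, so $J_-(h)\ne\emptyset$.

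Let $v=\tau_{\gamma_2}^N\tau_{\gamma_1}^N$ and $h_0=\delta\tau_b^{-2}v$. Then $\ell(h_0)=(-1,N+1,N+1)$, and we choose $N>0$ so large that $\ell(h_0)\ge\ell(h)$. If $t$ lies over the slope of $b$, then $v^{-1}(t)<t$ and $h_0(v^{-1}(t))=t+1$. So $J_+(h_0)\neq\emptyset$.

By Lemma \ref{lem:divide}, $uh_0u^{-1}=hg$ with $\omega(g)\ge1$. Moreover $\ell(g)=\ell(h_0)-\ell(h)\ge0$. Hence $g$ is tight, by Theorem \ref{thm:IK} or Theorem \ref{thm:tight}. The product $fg$ is conjugate to $\tau_{a_2}^{m_2}\tau_{a_3}^{m_3}\tau_{a_4}^{m_4}h_0$, which is overtwisted by Proposition \ref{prop:base}. By Theorem \ref{thm:monoid}, $f$ is overtwisted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $f$ as in \eqref{eq:decomp}. If $\omega(h)\ge2$, then $f$ is tight by Theorem \ref{thm:IK}. If $\omega(h)=1$, then $f$ is right-veering, and the statement follows from Theorems \ref{thm:tight} and \ref{thm:OT}.

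Suppose $\omega(h)\le0$. If $h=\tau_\gamma^k$ with $k\ge0$, then $f$ is a product of positive twists, so it is tight and satisfies (ii). Otherwise $h(t)<t$ on some open set. Then $f$ moves a straight arc to the left at any $B_i$ with $m_i=0$. So $f$ is not right-veering, and is overtwisted by \cite{HKM07}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:word}]
Here $h=\delta^n\tau_b^{p_1}\tau_c^{q_1}\cdots\tau_b^{p_k}\tau_c^{q_k}$, so $\ell(h)=(n+\sum p_i,\,n+\sum q_i,\,n)$. Let $I_s=[s-\frac14,s+\frac14]$. The slopes of $b$ and $c$ lift to $\Z$ and $\Z+\frac12$. For $q\ne0$, the shear $\tau_c^q$ maps $I_s$ into $I_{s+\sgn(q)/2}$ when $s\in\Z$, and $\tau_b^q$ does the same when $s\in\Z+\frac12$. Thus $h(I_0)\subset I_\omega$, and $\omega(h)=\omega$. A pseudo-Anosov $f$ is right-veering exactly when $\omega\ge1$, so Theorem \ref{thm:main} and \eqref{eq:kappa} give the result.
\end{proof}

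\part{The contact invariant for commutators}

\section{Proof of Theorem \ref{thm:tight}}

The theorem reduces to two statements about elements of $H'$. They are proved in Sections \ref{sec:even} and \ref{sec:odd}.

\begin{proposition}\label{prop:even}
Let $g\in H'$ with $\omega(g)=1$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item If $\mu(g)$ is even, then $c^+(g)\ne0$ with $\Z/2$ coefficients.
\item If $\mu(g)=0$, then $c^+(g)\neq0$ with $\Z/p$ coefficients for all sufficiently large primes $p$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:odd}
There is a tight $g\in H'$ with $\omega(g)=1$ and $\mu(g)$ odd.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Write $f$ as in \eqref{eq:decomp}, so that $\omega(h)=1$ and $\ell(h)\ge0$. Adding positive twists is Legendrian surgery. It preserves tightness, and it preserves non-vanishing of the contact invariant \cite{OS05}. So it suffices to treat $h$. The extra hypothesis in the second statement of the theorem says that $\ell(h)\ne0$.

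If $J_+(h)=\emptyset$, then $h$ is $\delta$ or $\delta\tau_\gamma^{-1}$. Both are products of positive twists, by the lantern relation, and so have non-zero invariant. If $J_+(h)\ne\emptyset$ and $\ell(h)\ne0$, then Lemma \ref{lem:lower} writes $h$ as a product of positive twists and some $g\in H'$ with $\omega(g)=1$ and $\mu(g)=0$. Hence $c^+(h)\ne0$ mod $2$ by Proposition \ref{prop:even}.

It remains to consider $h\in H'$. If $\mu(h)$ is even, Proposition \ref{prop:even} applies. If $\mu(h)$ is odd, let $g$ be as in Proposition \ref{prop:odd}. Both $g$ and $h$ are pseudo-Anosov with $\omega=1$. By Lemma \ref{lem:divide}, a conjugate of $h$ equals $gg'$ with $\omega(g')\ge1$. Now $g'\in H'$, and $\mu(g')=\mu(h)-\mu(g)$ is even. So $g'$ is tight, by Theorem \ref{thm:IK} or Proposition \ref{prop:even}, and $h$ is tight by Theorem \ref{thm:monoid}.
\end{proof}

\section{Zero-surgery on thin links}

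Fix a field $\F=\Z/p$. The results on closed $3$-manifolds that we quote hold over $\Z$, with the canonical orientations of \cite{OS04,AM25}. Link Floer homology is used only over $\Z/2$. We write $\pi\colon\HF^\infty\to\HF^+$ for the natural map. Its image is zero in every non-torsion $\mathrm{spin}^c$ structure.

Let $L$ be a link with $r$ components and vanishing linking numbers. Denote by $L(n_1,\dots,n_r)$ the surgery with coefficients $n_i\in\Z\cup\{\infty\}$. On this manifold we consider only the $\mathrm{spin}^c$ structure which extends over the trace with $c_1$ evaluating to $n_i$ on the $i$th generator. We lower the grading by $(N-1)/4$ for each positive coefficient $N$. For an unlink with $j$ zero coefficients and the others positive or infinite, $\hHF$ is then $(\F_{1/2}\oplus\F_{-1/2})^{\otimes j}$. When $H_1$ is free, we likewise consider only the torsion $\mathrm{spin}^c$ structure.

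For a null-homologous knot in $M$ and $N\ge1$, the integer surgery exact triangle \cite[Section 9]{OS04} relates $M$, $M_0$ and $M_N$. With our normalization, the maps into and out of the torsion summand for $M_0$ have degree $-\frac12$ \cite{OS03a}. Therefore, for $\HF^\circ=\hHF$ or $\HF^+$,
\begin{equation}\label{eq:triangle}
\dim\HF^\circ_k(M_0)\le\dim\HF^\circ_{k+1/2}(M)+\dim\HF^\circ_{k-1/2}(M_N).
\end{equation}

\begin{lemma}\label{lem:inf}
Suppose $H_1(M)$ is free of rank at most $2$. If the rank is $2$, suppose also that the triple cup product of $M_0$ vanishes in $\F$. Then $\HF^\infty(M)\to\HF^\infty(M_0)$ is injective, and the map $\HF^+(M_1)\to\HF^+(M)$ in the triangle vanishes on $\im\pi$.
\end{lemma}

\begin{proof}
For each of $M$, $M_0$, $M_1$, the group $\HF^\infty$ is isomorphic to $\Lambda^*H^1\otimes\F[U,U^{-1}]$ as a relatively graded vector space. For $b_1\le2$ this is \cite[Theorem 10.1]{OS04}. For $b_1=3$, the group is the homology of $\Lambda^*H^1\otimes\F[U,U^{-1}]$ under contraction with the triple cup product; see \cite{Lid13} for $p=2$, and \cite[Theorem A]{LM24} with \cite{KLT20} in general.

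In large degrees $\pi$ is an isomorphism, so \eqref{eq:triangle} is an equality there for $\HF^+$ and $N=1$. Thus in large degrees the first map of the triangle is injective and the second is surjective, and consequently the third is zero. Both claims follow by $U$-equivariance.
\end{proof}

Call $L$ \emph{low over $\F$} if, for some $N\ge1$,
\[\hHF_k(L(N,\dots,N);\F)=0\qquad\text{for all }k\ge-1 .\]

\begin{lemma}\label{lem:zero}
Let $L$ have $r\in\{2,3\}$ components and vanishing linking numbers, and suppose all its proper sublinks are unlinks. Put $Y=L(0,\dots,0)$. Suppose that $L$ is low over $\F$ and, if $r=3$, that the triple cup product of $Y$ vanishes in $\F$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item If $y\in\HF^\infty_{r/2-3}(Y)$ is non-zero and is annihilated by the action of $H_1(Y)$, then $\pi(y)\ne0$.
\item The map $\pi$ is surjective in all degrees $k\ge r/2-2$.
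\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_j$ be the surgery with $j$ coefficients $0$ and the others $N$. We claim that $\hHF_k(Y_j)$ vanishes for $k>j/2-1$ and has dimension at most $j$ for $k=j/2-1$. For $j=0$ this is the hypothesis. To pass from $j$ to $j+1$, apply \eqref{eq:triangle} with $M_0=Y_{j+1}$ and $M_N=Y_j$. Here $M$ is a surgery on an unlink, and $\hHF(M)$ has top degree $j/2$, where it is one-dimensional. The claim follows.

Put $k_0=r/2-3$. The exact sequence $\HF^-_{k+2}\xrightarrow{U}\HF^-_k\to\hHF_{k+2}$, and the fact that $\HF^-$ is bounded above, now give
\[\HF^-_k(Y)=0\ \text{ for }k>k_0,\qquad\dim\HF^-_{k_0}(Y)\le r .\]
Let $\zeta_i\in H_1(Y)$ be the meridian of the $i$th component. Surgery on the other components gives $\#^{r-1}S^1\times S^2$. Let $e_i\in\HF^-_{k_0}(Y)$ be the image of the top generator of $\HF^-(\#^{r-1}S^1\times S^2)$ under the $i$th $2$-handle. Since $\zeta_i$ bounds in this cobordism, $\zeta_ie_i=0$. By Lemma \ref{lem:inf}, $\big(\prod_{j\ne i}\zeta_j\big)e_i\neq0$ in $\HF^\infty(Y)$. So no non-trivial combination of the $e_i$ is annihilated by $H_1(Y)$ in $\HF^\infty(Y)$.

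It follows that the $e_i$ are a basis of $\HF^-_{k_0}(Y)$, that this group injects into $\HF^\infty(Y)$, and that its image does not contain $y$. Both statements now follow from the exact sequence $\HF^-_k\to\HF^\infty_k\to\HF^+_k\to\HF^-_{k-1}\to\HF^\infty_{k-1}$.
\end{proof}

Our examples of low links come from thinness. For a quasi-alternating link $L$ with $r$ components, $\hHFL(L;\Z/2)$ is supported where the Maslov grading $m$ and the Alexander gradings $A_i$ satisfy
\begin{equation}\label{eq:thin}
m=\sum A_i+\frac{\sigma(L)-r+1}2 ;
\end{equation}
see \cite{MO08} and \cite[Theorem 1.1]{OS08}.

\begin{lemma}\label{lem:low}
Let $L$ have vanishing linking numbers and $\sigma(L)\le-2$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item If $L$ is quasi-alternating with three components, it is low over $\Z/2$, and over $\Z/p$ for all sufficiently large $p$.
\item If $L$ is a two-bridge link with two components, it is low over $\Z/p$ for every $p$.
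\end{enumerate}
\end{lemma}

\begin{proof}
In both cases \eqref{eq:thin} gives $m\le\sum A_i-2$, since the gradings are integers.

(a) The large surgery theorem \cite[Theorem 12.1]{MO10} says that, for $N\gg0$, $\HF^-(L(N,\dots,N);\Z/2)$ is the homology of the subcomplex $\mathfrak A^-$ of the link Floer complex spanned by the elements $U_1^{k_1}\cdots U_r^{k_r}\mathbf x$ with $k_i\ge\max\{A_i(\mathbf x),0\}$. The grading is normalized so that the homology has top degree $0$ for the unlink. Filter $\mathfrak A^-$ by the exponents $k_i$ and the Alexander gradings. The homology of the associated graded complex is spanned by such monomials times classes in $\hHFL(L)$. These have degree
\[m-2\sum k_i\le-2-\sum|A_i|\le-2 .\]
So the homology of $\mathfrak A^-$, and with it $\hHF(L(N,\dots,N);\Z/2)$, vanishes in degrees $\ge-1$. By the universal coefficient theorem, the integral $\hHF$ is finite in these degrees. The same vanishing therefore holds mod $p$ whenever the finitely generated integral group has no $p$-torsion.

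(b) The standard genus zero diagram of a two-bridge link has $2\det L=\dim\hHFL(L)$ generators, so every generator satisfies \eqref{eq:thin}. The proof of the large surgery theorem produces from it, by winding, a two-pointed Heegaard diagram of $L(N,N)$. The generators of this diagram in our $\mathrm{spin}^c$ structure are in graded bijection with the generators $U_1^{k_1}U_2^{k_2}\mathbf x$ of $\mathfrak A^-$, where $k_i=\max\{A_i(\mathbf x),0\}$. They all have degree at most $-2$. This is a statement about a Heegaard diagram, and does not involve coefficients. Joining the two basepoints by a tube gives a diagram of $L(N,N)\#(S^1\times S^2)$, so over any field these generators compute $\hHF(L(N,N))\otimes(\F_0\oplus\F_{-1})$. Hence $L$ is low.
\end{proof}

\section{Commutators with even triple linking number}\label{sec:even}

Regard $\Sigma$ as a disk with outer boundary $B_1$ and three holes. An element $h\in H$ then determines a pure $3$-braid, in which a positive Dehn twist becomes a positive full twist of two strands. Let $\widehat h$ be its closure. The linking numbers of $\widehat h$ are $\ell_b(h),\ell_c(h),\ell_d(h)$.

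The manifold $Y(h)$ is obtained from a $0$-framed unlink, running through the three holes, by $\mp1$ surgery on the curves of the twists $\tau^{\pm1}$. Blowing down these curves presents $Y(h)$ as surgery on $\widehat h$, where the framing of each component is the sum of its two linking numbers. A factor $\tau_{a_i}$ with $i\ge2$ raises the corresponding framing by $1$; compare \cite[Section 2]{Lek11}.

If $h$ is pseudo-Anosov, its braid is conjugate to $\Delta^{2\omega(h)}$ times a word in $\sigma_1$ and $\sigma_2^{-1}$ which contains both letters \cite{Mur74}. For $\omega(h)=1$, the link $\widehat h$ is therefore quasi-alternating \cite[Section 8]{Bal08}. By Erle's formula \cite{Erl99}, its signature is $2\omega(h)$ minus the exponent sum of the braid, that is,
\begin{equation}\label{eq:sig}
\sigma(\widehat h)=2-2\big(\ell_b(h)+\ell_c(h)+\ell_d(h)\big).
\end{equation}

Now let $g\in H'$ with $\omega(g)=1$, and let $L$ be the mirror image of $\widehat g$. Then $L$ is quasi-alternating, $\sigma(L)=-2$, and its proper sublinks are unlinks. Put $S=Y(g\tau_{a_2}\tau_{a_3}\tau_{a_4})$, a homology sphere, and write $c^+(S)$ for its contact invariant. We have
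\[-Y(g)=L(0,0,0),\qquad -S=L(-1,-1,-1).\]
The triple cup product of $Y(g)$ is, up to sign, Milnor's triple linking number of $\widehat g$ \cite{Tur84}. This number is $\pm\mu(g)$, because it is additive and conjugation invariant on $H'$, and $[\tau_b,\tau_c]$ closes to the Borromean rings.

The first statement below is due to Ozsv\'ath--Stipsicz--Szab\'o \cite{OSS05}. We recall their argument, since the second statement refines it.

\begin{lemma}\label{lem:tower}
For every monodromy $f$ of $\Sigma$, the integral class $c^+(f)$ lies in $\im\pi$. The class $c^+(S)$ has degree $0$, and with $\Z/2$ coefficients it equals $\pi(z)$, where $z$ is the non-zero element of $\HF_0^\infty(-S)$.
\end{lemma}

\begin{proof}
By the lantern relation, one can insert positive twists into any word for $f$ to obtain $f'=\prod\tau_{a_i}^{n_i}$ with all $n_i>0$. The manifold $Y(f')$ bounds a negative definite plumbing with no bad vertices, so $\pi$ is surjective for $-Y(f')$ \cite{OS03b}. The Stein cobordism carries $c^+(f')$ to $c^+(f)$, which gives the first statement.

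Write $g$ as a word in $\tau_b^{\pm1},\tau_c^{\pm1}$ with $q$ negative letters, and pair each of these with a positive letter on the same curve. Let $X$ be the achiral Lefschetz fibration of the resulting word for $g\tau_{a_2}\tau_{a_3}\tau_{a_4}$. Then $\chi(X)=2q+1$, and the intersection form is unimodular of rank $2q$. The differences of paired $2$-handles span a subgroup of rank $q$. Both the intersection form and the class $\rho$ given by rotation numbers vanish on this subgroup. Hence $\sigma(X)=0$ and $\rho^2=0$. The formula of \cite{DGS04} gives
\[d_3=\tfrac14\big(\rho^2-3\sigma(X)-2\chi(X)\big)+q=-\tfrac12,\]
so $c^+(S)$ has degree $-d_3-\frac12=0$.

Finally, apply the first paragraph to $f=g\tau_{a_2}\tau_{a_3}\tau_{a_4}$. The linking matrix for $S$ is the identity, and each inserted twist adds a matrix of the form $vv^T$. So the Stein cobordism from $S$ to $Y(f')$ is negative definite, and it induces an isomorphism on $\HF^\infty$ in each $\mathrm{spin}^c$ structure \cite[Section 9]{OS03a}. The map in the canonical $\mathrm{spin}^c$ structure alone takes $c^+(f')$ to $c^+(S)$ \cite[Lemma 2.11]{Ghi06}. Since $f'$ is Stein fillable, $c^+(f')$ is the image of a non-zero homogeneous element of $\HF^\infty$. The same is then true of $c^+(S)$.
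\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:even}]
(a) Work over $\Z/2$. Turned upside down, the Stein cobordism from $Y(g)$ to $S$ is the composite
\[L(-1,-1,-1)\to L(0,-1,-1)\to L(0,0,-1)\to L(0,0,0).\]
Each step is $0$-surgery on a null-homologous knot. As $\mu(g)$ is even, Lemma \ref{lem:inf} shows that the composite takes $z$ to a non-zero element $y\in\HF^\infty_{-3/2}(-Y(g))$. Every class in $H_1(Y(g))$ bounds in the cobordism, so it annihilates $y$. Non-torsion $\mathrm{spin}^c$ structures contribute nothing on $\im\pi$, and so $c^+(g)=\pi(y)$. The link $L$ is low by Lemma \ref{lem:low}(a). Hence $\pi(y)\ne0$ by Lemma \ref{lem:zero}(a).

(b) By Lemma \ref{lem:tower}, the integral class $c^+(S)$ is $\pi(mz)$, where $z$ generates $\HF^\infty_0(-S;\Z)\cong\Z$ and $m\in\Z$. By (a) it is non-zero mod $2$, so $m\ne0$. Let $p$ be a prime which does not divide $m$ and for which $L$ is low. Since $\mu(g)=0$, the argument of (a) applies over $\Z/p$.
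\end{proof}

\begin{remark}
The parity condition in (a) is necessary. If $\mu(g)$ is odd, then $d(S)\le-2$ over $\Z/2$ by \cite{GLLM}. Lemma \ref{lem:tower} then gives $c^+(S)=0$, and hence $c^+(g)=0$ mod $2$.
\end{remark}

\section{Changing the coefficients}\label{sec:odd}

To prove Proposition \ref{prop:odd}, we find $g$ with $\mu(g)$ equal to a large prime $p$ and $c^+(g)\ne0$ mod $p$. Proposition \ref{prop:even} does not give this, because the set of primes to be avoided depends on $g$. Instead we obtain $g$ from a fixed monodromy by removing one twist. The third manifold in the resulting exact triangle is a surgery on a two-bridge link, which is low for every prime.

\begin{lemma}\label{lem:bridge}
Let $g\in H'$ with $\omega(g)=1$, and let $\gamma$ have slope in $J_+(g)$. Let $Z$ be the result of page-framed surgery on $\gamma\subset Y(g)$. Then $-Z=L'(0,0)$ for a two-bridge link $L'$ with linking number $0$ and $\sigma(L')\le-2$.
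\end{lemma}

\begin{proof}
Conjugate the braid so that $\gamma$ is a flat $0$-framed circle around two adjacent strands of $\widehat g$. Slide one of these strands over the other to free it from $\gamma$, and cancel the other against $\gamma$. This presents $Z$ as $(0,0)$-surgery on the link $K$ obtained by replacing the two strands, where they pass through $\gamma$, by a cap and a cup. The link $K$ is a $4$-plat with two components and linking number $0$. We take $L'$ to be its mirror image, and must show $\sigma(K)\ge2$.

For $k\ge0$ put $g_k=g\tau_\gamma^{-k}$. By Lemma \ref{lem:lower}(a), $\omega(g_k)=1$ and $J_+(g_k)\neq\emptyset$. Since $\ell(g_k)\le0$, it follows that $g_k$ is pseudo-Anosov. So $\sigma(\widehat{g_k})=2+2k$ by \eqref{eq:sig}. Let $K_k$ be $\widehat{g_k}$ with one of the two strands through $\gamma$ reversed. This changes the total linking number from $-k$ to $k$. The sum of the signature and the total linking number does not depend on orientations \cite{Mur70}, so $\sigma(K_k)=2$.

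The link $K_k$ is obtained from $K$ by attaching an oriented band, and increasing $k$ by one adds a left-handed full twist to the band. Choose a connected Seifert surface for $K$ which meets the band only at its ends. The symmetrized Seifert matrix of $K_k$ is that of $K$ with one more row and column. Only the new diagonal entry depends on $k$, and it tends to $-\infty$. Hence $\sigma(K_k)\le\sigma(K)$ for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
Starting from $\delta\tau_b$ and applying Lemma \ref{lem:lower}(a) three times, we obtain $h\in H$ with $\omega(h)=1$, $J_+(h)\ne\emptyset$ and $\ell(h)=(1,0,0)$. By Lemma \ref{lem:lower}(b), $h=g_0\tau_{\gamma_0}$ with $g_0\in H'$, $\omega(g_0)=1$ and $\mu(g_0)=0$. By Proposition \ref{prop:even}(b) there is an odd prime $p$ with $c^+(g_0)\ne0$ over $\F=\Z/p$. We work over this field from now on.

Put $M=-Y(h)$. The curve $\gamma_0$ represents a primitive class in $H_1(Y(g_0))\cong\Z^3$. So $H_1(M)\cong\Z^2$, and $-Y(g_0)$ is $0$-surgery on a null-homologous knot in $M$. The corresponding map has degree $-\frac12$ and takes $c^+(h)$ to $c^+(g_0)$, which has degree $-\frac32$. Thus $c^+(h)$ is a non-zero element of $\HF^+_{-1}(M)$. It lies in $\im\pi$ by Lemma \ref{lem:tower}.

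Use Lemma \ref{lem:lower}(b) again to write $h=g\tau_\gamma$, where $g\in H'$, $\omega(g)=1$, $\mu(g)=p$, and the slope of $\gamma$ lies in $J_+(g)$. Let $Z$ be as in Lemma \ref{lem:bridge}. The knot dual to $\gamma$ is null-homologous in $M$, with $M_0=-Y(g)$ and $M_1=-Z$. In the exact sequence
\[\HF^+(-Z)\xrightarrow{\ \Phi\ }\HF^+(M)\xrightarrow{\ \Psi\ }\HF^+(-Y(g))\]
we have $\Psi(c^+(h))=\pm c^+(g)$. The map $\Phi$ respects the splitting into torsion and non-torsion $\mathrm{spin}^c$ structures, and on the torsion part it is a sum of maps of degree at most $0$.

Suppose $c^+(g)=0$. Then $c^+(h)=\Phi(x_++x_-)$, where $x_+$ lies in degrees $\ge-1$ and $x_-$ lies in degrees $<-1$. By Lemmas \ref{lem:bridge} and \ref{lem:low}(b), Lemma \ref{lem:zero}(b) applies to $-Z$ with $r=2$. So $x_+\in\im\pi$. The triple cup product of $Y(g)$ is $\pm p$, which vanishes in $\F$, so $\Phi(x_+)=0$ by Lemma \ref{lem:inf}. Then $c^+(h)=\Phi(x_-)$ lies in degrees $<-1$, a contradiction.

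Hence $c^+(g)\ne0$ over $\Z/p$, and $g$ is tight.
\end{proof}

\begin{thebibliography}{GLLM}
\bibitem[AM25]{AM25} M. Abouzaid and C. Manolescu, \emph{Canonical orientations in Heegaard Floer theory}, arXiv:2510.20062.
\bibitem[BEV12]{BEV12} K. Baker, J. Etnyre and J. Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. \textbf{90} (2012).
\bibitem[Bal07]{Bal07} J. Baldwin, \emph{Tight contact structures and genus one fibered knots}, Algebr. Geom. Topol. \textbf{7} (2007).
\bibitem[Bal08]{Bal08} J. Baldwin, \emph{Heegaard Floer homology and genus one, one-boundary component open books}, J. Topol. \textbf{1} (2008).
\bibitem[Bal12]{Bal12} J. Baldwin, \emph{Contact monoids and Stein cobordisms}, Math. Res. Lett. \textbf{19} (2012).
\bibitem[Bal13]{Bal13} J. Baldwin, \emph{Capping off open books and the Ozsv\'ath--Szab\'o contact invariant}, J. Symplectic Geom. \textbf{11} (2013).
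\bibitem[Col97]{Col97} V. Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris \textbf{324} (1997).
\bibitem[DGS04]{DGS04} F. Ding, H. Geiges and A. Stipsicz, \emph{Surgery diagrams for contact 3-manifolds}, Turkish J. Math. \textbf{28} (2004).
\bibitem[Eli92]{Eli92} Y. Eliashberg, \emph{Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992).
\bibitem[Erl99]{Erl99} D. Erle, \emph{Calculation of the signature of a 3-braid link}, Kobe J. Math. \textbf{16} (1999).
\bibitem[Ghi06]{Ghi06} P. Ghiggini, \emph{Ozsv\'ath--Szab\'o invariants and fillability of contact structures}, Math. Z. \textbf{253} (2006).
\bibitem[GLLM]{GLLM} E. Gorsky, T. Lidman, B. Liu and A. Moore, \emph{Triple linking numbers and Heegaard Floer homology}, arXiv:2006.15484.
\bibitem[HKM07]{HKM07} K. Honda, W. Kazez and G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007).
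\bibitem[HKM09]{HKM09} K. Honda, W. Kazez and G. Mati\'c, \emph{On the contact class in Heegaard Floer homology}, J. Differential Geom. \textbf{83} (2009).
\bibitem[IK14a]{IK14a} T. Ito and K. Kawamuro, \emph{Open book foliation}, Geom. Topol. \textbf{18} (2014).
\bibitem[IK14b]{IK14b} T. Ito and K. Kawamuro, \emph{Visualizing overtwisted discs in open books}, Publ. Res. Inst. Math. Sci. \textbf{50} (2014).
\bibitem[IK15]{IK15} T. Ito and K. Kawamuro, \emph{Overtwisted discs in planar open books}, Internat. J. Math. \textbf{26} (2015).
\bibitem[KLT20]{KLT20} \c C. Kutluhan, Y.-J. Lee and C. Taubes, \emph{HF = HM, I--V}, Geom. Topol. \textbf{24} (2020).
\bibitem[Lek11]{Lek11} Y. Lekili, \emph{Planar open books with four binding components}, Algebr. Geom. Topol. \textbf{11} (2011).
\bibitem[Lid13]{Lid13} T. Lidman, \emph{On the infinity flavor of Heegaard Floer homology and the integral cohomology ring}, Comment. Math. Helv. \textbf{88} (2013).
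\bibitem[LM24]{LM24} F. Lin and M. Miller Eismeier, \emph{Monopoles, twisted integral homology, and Hirsch algebras}, Geom. Topol. \textbf{28} (2024).
\bibitem[MO08]{MO08} C. Manolescu and P. Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proc. G\"okova Geometry--Topology Conference 2007.
\bibitem[MO10]{MO10} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.
\bibitem[Mur70]{Mur70} K. Murasugi, \emph{On the signature of links}, Topology \textbf{9} (1970).
\bibitem[Mur74]{Mur74} K. Murasugi, \emph{On closed 3-braids}, Mem. Amer. Math. Soc. \textbf{151} (1974).
\bibitem[OSS05]{OSS05} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Planar open books and Floer homology}, Int. Math. Res. Not. (2005).
\bibitem[OS03a]{OS03a} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).
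\bibitem[OS03b]{OS03b} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003).
\bibitem[OS04]{OS04} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004).
\bibitem[OS05]{OS05} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005).
\bibitem[OS08]{OS08} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008).
\bibitem[Par26]{Par26} H. Park, \emph{Open book decompositions with page a four-punctured sphere}, arXiv:2601.11871.
\bibitem[Tur84]{Tur84} V. Turaev, \emph{Cohomology rings, linking forms and invariants of spin structures of three-dimensional manifolds}, Math. USSR-Sb. \textbf{48} (1984).
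\bibitem[Wan15]{Wan15} A. Wand, \emph{Tightness is preserved by Legendrian surgery}, Ann. of Math. \textbf{182} (2015).
\end{thebibliography}
\end{document}
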